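\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ed}{d_{\mathrm{edit}}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Slow}{\mathrm{Slow}}
\newcommand{\Near}{\mathrm{Near}}
\newcommand{\Ball}{\mathrm{Ball}}

\title{Approximating edit distance on far input pairs\\ in nearly linear time: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kouck\'y and Saks, and independently Brakensiek and Rubinstein, proved that for each $T\ge1$ the edit distance of two strings of length at most $n$ can be approximated in randomized time $O(n^{1+1/T})$, up to a constant factor and an additive error $O(n^{1-\zeta})$. The factor and $\zeta>0$ depend only on $T$. We give a short, self-contained proof. Our speed-up step draws its samples in advance and then fills in a table of distance estimates. The accuracy of the table is a single inequality, proved by an induction with two cases. No distance thresholds, density tests, concentration inequalities or special data structures are needed.
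\end{abstract}

\section{Introduction}
\label{sec:intro}

For strings $x$ and $y$, the \emph{edit distance} $\ed(x,y)$~\cite{Lev66} is the length of a shortest sequence of single-symbol insertions, deletions and substitutions that turns $x$ into $y$. Constant factor approximation in truly subquadratic time was achieved first by a quantum algorithm~\cite{BEGHS18} and then by a classical one~\cite{CDGKS18}. Kouck\'y and Saks~\cite{KS20} and Brakensiek and Rubinstein~\cite{BR20} brought the time down to nearly linear for strings that are far apart.

Both of these proofs are long, and the stronger results that followed need more machinery still. Our purpose is to show how little is needed to prove the theorem.

\begin{theorem}[\cite{KS20,BR20}]
\label{thm:main}
Let $T\ge1$. There exist $\zeta>0$ and $R\ge1$, depending only on $T$, and a randomized algorithm with the following behavior. Given an integer $n$ and strings $x,y$ of length at most $n$ over any alphabet, it always stops within $O(n^{1+1/T})$ steps and returns a number $U\ge\ed(x,y)$. With probability at least $1-1/n$,
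\[
U\le R\cdot\bigl(\ed(x,y)+n^{1-\zeta}\bigr).
\]
\end{theorem}

We work on a RAM with $O(\log n)$-bit words, on which two symbols can be tested for equality in one step. The only earlier result that the proof uses is the quadratic time dynamic program for exact edit distance~\cite{WF74}.

\medskip\noindent
{\bf Other prior work.}
A truly subquadratic exact algorithm would refute the Strong Exponential Time Hypothesis~\cite{BI15}. Before~\cite{KS20,BR20}, the best factor known in time $n^{1+\epsilon}$ was $(\log n)^{O(1/\epsilon)}$~\cite{AKO10}. The proof of Theorem~\ref{thm:main} in~\cite{BR20} recursively restricts the input to intervals around a random ball of substrings, and controls the recursion by coloring substrings according to the statistics of their balls. The proof in~\cite{KS20} is the closest to ours. We keep its outline, and Section~\ref{sec:old} says what we take from it and what we replace.

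Andoni and Nosatzki~\cite{AN20} removed the additive term, using fractional colorings and metric embeddings to build distance oracles for substrings. A recent preprint of OpenAI~\cite{OAI26} gives a $(1+\epsilon)$-approximation in expected time $n^{1+o(1)}$ over polynomially bounded integer alphabets, by way of precision sampling and repeated refinement with online prediction. A simple algorithm with a larger, subquadratic running time was given by Andoni~\cite{And20}. From it, and from its developments~\cite{DKK26,Gor26}, we borrow the idea of routing comparisons through uniformly random substrings, one of which is likely to be among the nearest neighbors of any given substring. This idea is also standard for distance oracles~\cite{TZ05}.

\subsection{Speed-up routines}

Say that $\alpha>0$ is \emph{attainable} if, for some constants $\zeta\in(0,1]$ and $R\ge1$, there is an algorithm with the guarantees of Theorem~\ref{thm:main} and with worst-case running time $\tO(n^{1+\alpha})$ in place of $O(n^{1+1/T})$. Here $\tO$ suppresses a constant power of $\log n$. The exact algorithm shows that $1$ is attainable.

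Following~\cite{CDGKS18,KS20}, we design a routine that calls a given slow algorithm on short substrings and is itself faster. It lowers any attainable $\alpha\ge1/T$ by an amount that depends only on $T$ (Theorem~\ref{thm:speedup}). Applying it a constant number of times proves Theorem~\ref{thm:main} (Section~\ref{sec:main}).

\section{Preliminaries}
\label{sec:prelim}

Edit distance is a metric, and it is at least the difference of the two lengths. For a concatenation $u=u_1\cdots u_b$ we have
\begin{equation}
\label{eq:split}
\ed(u,v)=\min_{v=v_1\cdots v_b}\ \sum_{i=1}^b\ed(u_i,v_i),
\end{equation}
where the pieces $v_i$ may be empty. Indeed, alignments of the pieces can be concatenated, and an optimal alignment of $u$ with $v$ can be cut at the ends of the $u_i$.

\begin{proposition}
\label{prop:pad}
If $x',y'$ are obtained by extending $x,y$ to a common length with copies of one new symbol, then $\ed(x,y)\le\ed(x',y')\le2\ed(x,y)$.
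\end{proposition}

\begin{proof}
Erasing the new symbol throughout an edit sequence from $x'$ to $y'$ gives one from $x$ to $y$ that is no longer. For the second inequality, edit $x$ into $y$ and then correct the length of the padding with $\bigl||x|-|y|\bigr|\le\ed(x,y)$ further edits.
\end{proof}

\noindent
{\bf Levels and windows.}
Let $q\ge2$ be a power of $2$, let $b\ge q^2$ be a power of $q$, and suppose that $|x|=|y|=n=b^{4k}$ for a positive integer $k$. Let $z$ be the infinite string $xyxy\cdots$, indexed from $0$, and write $z[p,p')$ for $z_p\cdots z_{p'-1}$. For each \emph{level} $j\in\{0,\ldots,k\}$ define a width and a grid spacing by
\[
w_j=b^{3k+j},\qquad g_j=w_j/q.
\]
Thus $w_0=n^{3/4}$ and $w_k=n$. A \emph{window of level $j$} is a substring $z[p,p+w_j)$ whose \emph{position} $p$ is a multiple of $g_j$. Positions are taken modulo $2n$, and windows at different positions count as different even if they spell the same string. The set $\cW_j$ of windows of level $j$ has size
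\[
N_j=2qn/w_j.
\]
The largest of these numbers is $N_0=2qb^k\le b^{k+1}$. Both $x$ and $y$ belong to $\cW_k$. We absorb the additive error into the distance by putting
\[
\rho(I,J)=\ed(I,J)+g_j\qquad\text{for } I,J\in\cW_j.
\]

\noindent
{\bf Children, covering and subdivisions.}
Let $j\ge1$. Each $P\in\cW_j$ is the concatenation of $b$ consecutive windows $P_1,\ldots,P_b\in\cW_{j-1}$, its \emph{children}. A window $J\in\cW_j$ at position $p$ \emph{covers} the windows of level $j-1$ at positions in $[p,p+w_j]$. Each window of level $j-1$ is covered by at most $q+1$ windows.

A \emph{subdivision} of $J$ is a sequence $p=p_0\le p_1\le\cdots\le p_b=p+w_j$ of multiples of $g_{j-1}$. Its $i$th window $J_i$, for $1\le i\le b$, is the member of $\cW_{j-1}$ at position $p_{i-1}$; it is covered by $J$. The \emph{slack} of the subdivision is
\[
\sigma=\sum_{i=1}^b\sigma_i,\qquad\text{where }\sigma_i=|p_i-p_{i-1}-w_{j-1}|.
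\]
The next statement is the usual rounding of an alignment to windows~\cite{BEGHS18,CDGKS18}.

\begin{proposition}
\label{prop:sub}
Let $j\ge1$ and $P,J\in\cW_j$.
\begin{enumerate}
\item[(a)] Every subdivision of $J$ satisfies $\ed(P,J)\le\sigma+\sum_i\ed(P_i,J_i)$.
\item[(b)] Some subdivision of $J$ satisfies $\sigma+\sum_i\rho(P_i,J_i)\le7\rho(P,J)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Given a subdivision, put $Y_i=z[p_{i-1},p_i)$ and $e_i=\ed(P_i,Y_i)$. One of $Y_i,J_i$ is a prefix of the other, so $\ed(Y_i,J_i)=\sigma_i$. By~\eqref{eq:split}, $\ed(P,J)\le\sum_ie_i\le\sum_i(\ed(P_i,J_i)+\sigma_i)$, which is (a).

For (b), cut $J$ optimally as in~\eqref{eq:split} and round every cut down to a multiple of $g_{j-1}$. The two ends of $J$ do not move, and each piece changes by at most $2g_{j-1}$ edits. As $bg_{j-1}=g_j$, the resulting subdivision has $\sum_ie_i\le\ed(P,J)+2g_j$. Comparing lengths gives $\sigma_i\le e_i$, and hence $\ed(P_i,J_i)\le e_i+\sigma_i\le2e_i$. Therefore
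\[
\sigma+\sum_i\rho(P_i,J_i)\le3\sum_ie_i+g_j\le3\ed(P,J)+7g_j\le7\rho(P,J).\qedhere
\]
\end{proof}

\section{The core speed-up algorithm of~\cite{KS20}}
\label{sec:old}

This section is for comparison, and the proof does not depend on it.

Two observations drive the algorithm of~\cite{KS20}. If a window resembles many others, then its distances can be estimated through one of a few \emph{pivot} windows, by the triangle inequality~\cite{BEGHS18}. If a child of a window resembles few others, then it is a \emph{marker}: its few approximate occurrences show where the parent may occur~\cite{CDGKS18}. Kouck\'y and Saks apply both at each level of a hierarchy of widths, and use the markers of one level to make the pivots of the next level cheap. We retain this plan.

They carry it out for a gap problem, with logarithmically many distance thresholds at each level. For each threshold, windows are tested for density and the dense ones are clustered greedily. The tests call a recursive query procedure on random sets of windows, and the cost of this procedure is bounded in expectation. Correctness is a joint induction on ten properties, one of which needs a charging argument across the thresholds~\cite[Sections~4.6 and~4.7]{KS20}. The following four changes remove these components.

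\begin{enumerate}
\item \emph{Sparsity belongs to a pair of windows, and only the analysis refers to it.} Each pair is judged at the scale of its own distance. The algorithm just keeps a fixed number of best matches for each pivot. This removes the gap problem, the thresholds and the density tests.

\item \emph{Pivots are drawn in advance, and the sampled children of a pivot are pivots too.} Everything needed about a marker is then already in the table of the previous level. This removes the clustering and the query procedure. One invariant remains, and the time bound is a direct count.

\item \emph{A pivot samples about $q\log n$ children, where $q$ is a tiny power of $n$.} If this sample contains no marker, then markers are so few that we can pay for them at full width within the additive error. This removes the charging argument. (A polynomially small fraction of windows is also written off in~\cite{BR20}.)

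\item \emph{The shortest windows have length $n^{3/4}$ instead of $\sqrt n$.} Cubic time in the number of windows is then affordable, so no shortest path data structure is needed.
\end{enumerate}

The price is that we use $O(T^2)$ speed-up steps where~\cite{KS20} uses $O(T)$, and our constants $R$ and $\zeta$ are worse.

\section{The simplified speed-up algorithm}
\label{sec:new}

\begin{theorem}
\label{thm:speedup}
Let $T$ be a positive integer. If $\alpha\ge1/T$ is attainable, then so is $\alpha-\frac1{28T^2}$.
\end{theorem}

We give the parameters (Section~\ref{sub:param}), the algorithm (Section~\ref{sub:alg}) and the requirements on its random choices (Section~\ref{sub:random}). We then bound its error (Section~\ref{sub:correct}) and its running time (Section~\ref{sub:time}), and conclude in Section~\ref{sub:tie}.

\subsection{The parameters}
\label{sub:param}

Fix a \emph{slow algorithm} that attains $\alpha$, with constants $\zeta'$ and $R'$. Define the constants
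\[
k=7T^2,\qquad c=\max\{k+2,\lceil1/\zeta'\rceil\}.
\]
Until Section~\ref{sub:tie} we assume that $|x|=|y|=n=q^{4kc}$, where $q\ge2$ is a power of $2$. Put
\[
b=q^c=n^{1/(4k)},\qquad K=b^{5T},\qquad s=2q\log_2n,
\]
and define windows as in Section~\ref{sec:prelim}.

For $I,J\in\cW_j$, the call $\Slow(I,J)$ returns the least of three independent runs of the slow algorithm on $I$ and $J$, with length bound $w_j$. It takes time $\tO(w_j^{1+\alpha})$, and its value is always at least $\ed(I,J)$. Since $w_j^{\zeta'}\ge b^{\zeta'}\ge q$, we have $w_j^{1-\zeta'}\le g_j$, and so
\begin{equation}
\label{eq:slow}
\Pr\bigl[\Slow(I,J)>R'\rho(I,J)\bigr]\le w_j^{-3}\le n^{-2}.
\end{equation}

\subsection{The mechanics of the algorithm}
\label{sub:alg}

The algorithm chooses a set $\cP_j\subseteq\cW_j$ of \emph{pivots} at each level, and computes an estimate $E(P,J)$ for every $P\in\cP_j$ and $J\in\cW_j$. All draws are uniform and independent, with replacement.

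\begin{enumerate}
\item {\bf Sample.} For every window $P$ of level at least $1$, draw $s$ of its children, forming the set $S(P)$. Let $\cP_k=\{x\}$. For $j=k-1,\ldots,0$, draw $Ks$ windows from $\cW_j$, forming the set $\cL_j$, and let
\[
\cP_j=\cL_j\cup\bigcup_{P\in\cP_{j+1}}S(P).
\]

\item {\bf Start.} For all $P\in\cP_0$ and $J\in\cW_0$, set $E(P,J)=\Slow(P,J)$.

\item For $j=1,\ldots,k$, perform the following three steps.

{\bf Route.} For all $I,J\in\cW_{j-1}$, set
\[
D(I,J)=\min\Bigl\{w_{j-1},\ \min_{Q\in\cP_{j-1}}\bigl(E(Q,I)+E(Q,J)\bigr)\Bigr\}.
\]

{\bf Assemble.} For all $P\in\cP_j$ and $J\in\cW_j$, set
\[
E(P,J)=\min_{\text{subdivisions of }J}\Bigl(\sigma+\sum_{i=1}^bD(P_i,J_i)\Bigr).
\]

{\bf Check.} For $P'\in\cP_{j-1}$, let $\Near(P')$ consist of the $\lfloor N_{j-1}/K\rfloor$ windows $J'\in\cW_{j-1}$ with the smallest values $E(P',J')$, ties being broken arbitrarily. For every pair $(P,J)\in\cP_j\times\cW_j$ such that $J$ covers a member of $\bigcup_{P'\in S(P)}\Near(P')$, replace $E(P,J)$ by $\min\{E(P,J),\Slow(P,J)\}$.

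\item {\bf Output} $E(x,y)$.
\end{enumerate}

To see where the saving comes from, ignore powers of $q$ and $\log n$. Each level has about $K$ pivots, and Check compares each of them with only a $b/K$ fraction of the windows. This amounts to $b$ passes of the slow algorithm over the input. The lists $\Near$ are empty at the top levels, so these passes use windows of width at most about $nb/K$. On such windows the slow algorithm is cheaper per symbol by a factor $(K/b)^\alpha$, which is much more than $b$. Level $0$ needs $K$ passes, but its windows are far shorter.

\subsection{The use of randomization}
\label{sub:random}

Define constants $C_0=R'$ and $C_j=29C_{j-1}^2$. For $I,J\in\cW_j$ let
\[
\Ball(I,J)=\{Q\in\cW_j:\ed(I,Q)\le C_j\,\rho(I,J)\}.
\]
The ordered pair $(I,J)$ is \emph{sparse} if $|\Ball(I,J)|\le N_j/K$, and \emph{dense} otherwise. For each $j\ge1$ and each pair $P,J\in\cW_j$, fix one subdivision of $J$ as in Proposition~\ref{prop:sub}(b). A child $P_i$ is a \emph{marker for $(P,J)$} if $(P_i,J_i)$ is sparse, where $J_i$ comes from this subdivision. These notions depend on the input only, and not on the random choices.

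A run is \emph{successful} if the following hold for every level $j$ and all $P,J\in\cW_j$.
\begin{enumerate}
\item[(S1)] If $\Slow(P,J)$ is called, its value is at most $R'\rho(P,J)$.
\item[(S2)] If $j<k$ and $(P,J)$ is dense, then $\cL_j$ contains a member of $\Ball(P,J)$.
\item[(S3)] If $j\ge1$ and $(P,J)$ has at least $b/q$ markers, then $S(P)$ contains one of them.
\end{enumerate}

\begin{proposition}
\label{prop:success}
A run is successful with probability at least $1-1/n$.
\end{proposition}

\begin{proof}
Fix a pair. It is passed to $\Slow$ at most once, so (S1) fails with probability at most $n^{-2}$ by~\eqref{eq:slow}. Condition (S2) fails with probability at most $(1-1/K)^{Ks}\le n^{-2}$, and (S3) with probability at most $(1-1/q)^s\le n^{-2}$. The total number of conditions is $3\sum_jN_j^2\le6N_0^2\le6b^{2k+2}\le n$, and a union bound finishes the proof.
\end{proof}

\subsection{Correctness of the estimates}
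\label{sub:correct}

\begin{lemma}[Soundness]
\label{lem:sound}
In every run, each entry of $D$ and $E$ is at least the edit distance of its two windows.
\end{lemma}

\begin{proof}
This holds for the values of $\Slow$. Route preserves it by the triangle inequality, and because two strings of length $w_{j-1}$ are at distance at most $w_{j-1}$. Assemble preserves it by Proposition~\ref{prop:sub}(a).
\end{proof}

\begin{lemma}[Completeness]
\label{lem:complete}
In a successful run, the final values of $E$ satisfy
\[
E(P,J)\le C_j\,\rho(P,J)\qquad\text{for all } j\in\{0,\ldots,k\},\ P\in\cP_j,\ J\in\cW_j.
\]
\end{lemma}

\begin{proof}
We use induction on $j$. The case $j=0$ is (S1). Let $j\ge1$, take the subdivision fixed for $(P,J)$, and write $C=C_{j-1}$ and $\rho_i=\rho(P_i,J_i)$.

\medskip\noindent
{\bf Case 1: $(P,J)$ has at least $b/q$ markers.}
By (S3), some marker $P_i$ lies in $S(P)$. It is therefore a pivot, and $E(P_i,J_i)\le C\rho_i$ by induction. By soundness, every $Q\in\cW_{j-1}$ with $E(P_i,Q)\le E(P_i,J_i)$ has $\ed(P_i,Q)\le C\rho_i$, and so lies in $\Ball(P_i,J_i)$. Since $(P_i,J_i)$ is sparse, there are at most $\lfloor N_{j-1}/K\rfloor$ such windows $Q$, counting $J_i$ itself. Hence $J_i\in\Near(P_i)$, however ties were broken. As $J$ covers $J_i$, Check calls $\Slow(P,J)$, and (S1) gives $E(P,J)\le R'\rho(P,J)\le C_j\rho(P,J)$.

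\medskip\noindent
{\bf Case 2: $(P,J)$ has fewer than $b/q$ markers.}
If $P_i$ is not a marker, then $(P_i,J_i)$ is dense, so (S2) provides a pivot $Q\in\cP_{j-1}$ with $\ed(P_i,Q)\le C\rho_i$. Both $\rho(Q,P_i)$ and $\rho(Q,J_i)$ are at most $\ed(Q,P_i)+\rho_i\le2C\rho_i$. By induction,
\[
D(P_i,J_i)\le E(Q,P_i)+E(Q,J_i)\le4C^2\rho_i.
\]
If $P_i$ is a marker, we use $D(P_i,J_i)\le w_{j-1}$; these terms add up to at most $(b/q)w_{j-1}=g_j$. By the definition of Assemble and Proposition~\ref{prop:sub}(b),
\[
E(P,J)\le\sigma+4C^2\sum_i\rho_i+g_j\le28C^2\rho(P,J)+g_j\le C_j\,\rho(P,J).\qedhere
\]
\end{proof}

\subsection{Time analysis}
\label{sub:time}

\begin{lemma}
\label{lem:time}
Every run takes time $\tO(n^{1+\alpha}/b)$.
\end{lemma}

\begin{proof}
The number of levels is constant, so it suffices to bound the time for each level. From $|\cP_k|=1$ and $|\cP_j|\le s(K+|\cP_{j+1}|)$ we get
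\[
|\cP_j|\le K(2s)^{k-j}=\tO(Kq^{k-j}).
\]
Recall also that $q^{k+2}\le b$ and $\alpha T\ge1$.

\medskip\noindent
{\bf Calls to $\Slow$ at level $0$.}
There are $|\cP_0|N_0=\tO(Kbn/w_0)$ calls. Since $w_0=nb^{-k}$, they take time
\[
\tO(Kb\,n\,w_0^\alpha)=\tO\bigl(n^{1+\alpha}\,b^{5T+1-k\alpha}\bigr).
\]
The exponent of $b$ is at most $-1$, because $k\alpha\ge7T$.

\medskip\noindent
{\bf Calls to $\Slow$ at a level $j\ge1$.}
Here $N_{j-1}=2qbn/w_j$, so the number of calls is at most
\[
|\cP_j|\cdot s\cdot\frac{N_{j-1}}{K}\cdot(q+1)=\tO\bigl(q^{k+1}N_{j-1}\bigr)=\tO\bigl(b^2n/w_j\bigr).
\]
They take time $\tO(b^2\,n\,w_j^\alpha)$. If $N_{j-1}<K$, then the lists $\Near$ are empty and no call is made. Otherwise
\[
w_j\le2qbn/K\le nb^{2-5T}\le nb^{-3T},
\]
so $w_j^\alpha\le n^\alpha b^{-3}$, and the time is again $\tO(n^{1+\alpha}/b)$.

\medskip\noindent
{\bf The remaining work.}
In Assemble, the term $\sigma_i+D(P_i,J_i)$ is determined by $i$, $p_{i-1}$ and $p_i$. Each minimum is thus a shortest path in a layered graph with $b+1$ layers of at most $bq+1$ vertices, and is found in time $O(b^3q^2)=O(N_0)$. So Assemble takes time $O(N_0^3)$, as does Route. Drawing the samples, sorting to obtain the lists $\Near$, and listing the pairs for Check also take time $\tO(N_0^3)$, since $K$ and $q^2$ are at most $N_0$. Finally, $N_0^3\le b^{3k+3}\le n\le n^{1+\alpha}/b$.
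\end{proof}

\subsection{Completing the proof of Theorem~\ref{thm:speedup}}
\label{sub:tie}

Let $x_0,y_0$ be arbitrary strings of length at most $n_0$. Take the least power of two $q\ge2$ for which $n=q^{4kc}$ is at least $n_0$; then $n\le2^{4kc}n_0$. Pad the strings to length $n$ as in Proposition~\ref{prop:pad}, run the algorithm on the padded strings $x,y$, and return $U=E(x,y)$.

By Proposition~\ref{prop:pad} and Lemma~\ref{lem:sound}, $U\ge\ed(x_0,y_0)$ in every run. Put $\zeta=1/(4kc)$, so that $g_k=n/q=n^{1-\zeta}$. By Proposition~\ref{prop:success} and Lemma~\ref{lem:complete}, with probability at least $1-1/n\ge1-1/n_0$,
\[
U\le C_k\bigl(\ed(x,y)+n^{1-\zeta}\bigr)\le2^{4kc}C_k\bigl(\ed(x_0,y_0)+n_0^{1-\zeta}\bigr).
\]
Both $\zeta$ and $R=2^{4kc}C_k$ depend only on $T$, $\zeta'$ and $R'$. Since $b=n^{1/(28T^2)}$, Lemma~\ref{lem:time} bounds the running time by $\tO\bigl(n_0^{1+\alpha-1/(28T^2)}\bigr)$. \qed

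\section{Proof of Theorem~\ref{thm:main}}
\label{sec:main}

Rounding $T$ up only strengthens the claim, so assume that $T$ is an integer. Start from the attainable value $\alpha=1$, and apply Theorem~\ref{thm:speedup} for as long as $\alpha\ge1/T$. After at most $28T^2$ applications we reach an attainable $\alpha<1/T$, with constants $\zeta$ and $R$ that depend only on $T$. The inequality is strict, so the running time $\tO(n^{1+\alpha})$ is $O(n^{1+1/T})$. \qed

\begin{thebibliography}{99}

\bibitem{And20}
Alexandr Andoni.
\newblock Simple constant-factor approximation to edit distance.
\newblock Manuscript, 2020. \url{https://www.cs.columbia.edu/~andoni/papers/edit/simple.pdf}.

\bibitem{AKO10}
Alexandr Andoni, Robert Krauthgamer, and Krzysztof Onak.
\newblock Polylogarithmic approximation for edit distance and the asymmetric query complexity.
\newblock In {\em FOCS}, pages 377--386, 2010.

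\bibitem{AN20}
Alexandr Andoni and Negev Shekel Nosatzki.
\newblock Edit distance in near-linear time: it's a constant factor.
\newblock In {\em FOCS}, 2020. arXiv:2005.07678.

\bibitem{BI15}
Arturs Backurs and Piotr Indyk.
\newblock Edit distance cannot be computed in strongly subquadratic time (unless SETH is false).
\newblock In {\em STOC}, pages 51--58, 2015.

\bibitem{BEGHS18}
Mahdi Boroujeni, Soheil Ehsani, Mohammad Ghodsi, Mohammad Taghi Hajiaghayi, and Saeed Seddighin.
\newblock Approximating edit distance in truly subquadratic time: Quantum and MapReduce.
\newblock In {\em SODA}, pages 1170--1189, 2018.

\bibitem{BR20}
Joshua Brakensiek and Aviad Rubinstein.
\newblock Constant-factor approximation of near-linear edit distance in near-linear time.
\newblock In {\em STOC}, 2020. arXiv:1904.05390.

\bibitem{CDGKS18}
Diptarka Chakraborty, Debarati Das, Elazar Goldenberg, Michal Kouck\'y, and Michael Saks.
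\newblock Approximating edit distance within constant factor in truly sub-quadratic time.
\newblock In {\em FOCS}, pages 979--990, 2018.

\bibitem{DKK26}
Debarati Das, Evangelos Kipouridis, and Tomasz Kociumaka.
\newblock Metric weighted edit distance: $(3+\varepsilon)$-approximation in $\widetilde O_\varepsilon(N^{1.6})$ time.
\newblock arXiv:2609.20796, 2026.

\bibitem{Gor26}
Egor Gorbachev.
\newblock Factor three approximation for edit distance.
\newblock arXiv:2610.01311, 2026.

\bibitem{KS20}
Michal Kouck\'y and Michael Saks.
\newblock Constant factor approximations to edit distance on far input pairs in nearly linear time.
\newblock In {\em STOC}, 2020. Section numbers refer to arXiv:1904.05459.

\bibitem{Lev66}
Vladimir I. Levenshtein.
\newblock Binary codes capable of correcting deletions, insertions and reversals.
\newblock {\em Soviet Physics Doklady}, 10:707--710, 1966.

\bibitem{OAI26}
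OpenAI.
\newblock An almost-linear approximation scheme for edit distance.
\newblock Preprint, September 2026. \url{https://github.com/openai/math}.

\bibitem{TZ05}
Mikkel Thorup and Uri Zwick.
\newblock Approximate distance oracles.
\newblock {\em J. ACM}, 52(1):1--24, 2005.

\bibitem{WF74}
Robert A. Wagner and Michael J. Fischer.
\newblock The string-to-string correction problem.
\newblock {\em J. ACM}, 21(1):168--173, 1974.

\end{thebibliography}

\end{document}
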